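\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mzvs}{\mathcal{Z}}
\newcommand{\mzvt}{\widetilde{\mathcal{Z}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}

\title{Deformation quantization generates multiple zeta values\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

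\begin{abstract}
Ritland proved that the coefficients at order $\hbar^n$ in Kontsevich's logarithmic star product span the normalized multiple zeta values (MZVs) of weight $n$ over $\QQ$, and that the coefficients of all orders together span the normalized MZVs over $\ZZ$.
We give a short, elementary proof of both statements.
It also shows that integer combinations suffice at each fixed order, as Banks--Panzer--Pym conjectured.
Two integrations in polar coordinates evaluate a family of graphs, and the binomial theorem then writes every normalized MZV as an explicit integer combination of their coefficients.
\end{abstract}

\section{Overview}

Kontsevich's quantization formula \cite{Kon03} deforms the multiplication of functions, in the direction of a Poisson bracket, into an associative \emph{star product}.
Its term of order $\hbar^n$ is a sum over directed graphs $\Gamma$ with $n$ internal nodes.
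Each graph enters with a universal coefficient $c_\Gamma$, obtained by integrating a product of one-forms, one \emph{propagator} per edge.
Throughout this paper the propagator is the logarithmic one, proposed in \cite{Kon99} and justified by Alekseev--Rossi--Torossian--Willwacher \cite{ARTW}.

Banks--Panzer--Pym \cite{BPP} expressed these coefficients through the \emph{multiple zeta values} (MZVs)
\[
\zeta(n_1,\dots,n_d)=\sum_{0<j_1<\dots<j_d}\frac{1}{j_1^{n_1}\cdots j_d^{n_d}},
\qquad n_1,\dots,n_{d-1}\geq 1,\quad n_d\geq 2.
\]
For $n\geq 2$, write $\mzvs^n\subset\CC$ for the $\ZZ$-span of the \emph{normalized MZVs} $\zeta(n_1,\dots,n_d)/(2\pi i)^n$ of \emph{weight} $n_1+\dots+n_d=n$.
Put $\mzvs^0=\ZZ$ and $\mzvs^{1}=\mzvs^{-1}=0$, and set
\[
\mzvt^n=\mzvs^n+\tfrac12\mzvs^{n-1},\qquad\qquad \mzvt=\sum_{n\geq0}\mzvt^n .
\]
(The modules $\mzvt^n$ increase with $n$, so $\mzvt$ is also their union \cite[Section 1.2]{BPP}.)
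Banks--Panzer--Pym showed that every coefficient at order $\hbar^n$ lies in $\mzvt^n$.
They predicted that this bound is sharp, and checked the prediction by computer for $n\leq 9$.

\begin{conjecture}[{\cite[Conjecture 1.4]{BPP}}]
The $\ZZ$-span of the coefficients $c_\Gamma$ at order $\hbar^n$ is all of $\mzvt^n$.
\end{conjecture}

Ritland \cite{Rit} proved two weaker forms of the conjecture, recalled in Corollary~\ref{cor:ritland} below.
Building on Ritland's integration formula, Baba \cite{Baba} found integer expressions for a family of MZVs, and showed that $\mzvt^n$ lies in the $\ZZ$-span of the coefficients at an order of roughly $n^2/4$.
We give a simpler proof of Ritland's theorems, and it yields the full conjecture.

\begin{theorem}\label{thm:main}
For every $n\geq0$, the $\ZZ$-span of the coefficients at order $\hbar^n$ in the logarithmic star product equals $\mzvt^n$.
\end{theorem}

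\begin{cor}[{\cite[Theorems 1.1 and 1.2]{Rit}}]\label{cor:ritland}
The $\QQ$-span of the coefficients at order $\hbar^n$ is $\mzvt^n\otimes\QQ$, and the $\ZZ$-span of the coefficients of all orders is $\mzvt$.
\end{cor}

\subsection{Overview of the proof}

Subdivide an edge $y\to u$ by $k$ new nodes, and draw an edge from each new node back to $y$.
We call the result a \emph{fan of length $k$}. For $k=3$ it looks as follows:
\[
\begin{tikzpicture}[>=stealth]
\node (y) at (0,0) {$y$};
\node (a) at (1.5,0) {$x_1$};
\node (b) at (3,0) {$x_2$};
\node (c) at (4.5,0) {$x_3$};
\node (u) at (6,0) {$u$};
\draw[->] (y)--(a); \draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (c)--(u);
\draw[->] (a) to[bend right=22] (y);
\draw[->] (b) to[bend right=40] (y);
\draw[->] (c) to[bend right=58] (y);
\end{tikzpicture}
\]
Let $A=0$ and $B=1$ be the external nodes, and put $\ell(q)=\frac{1}{2\pi i}\log(1-q)$.
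The key fact is that replacing an edge $y\to A$ by a fan of length $k$ multiplies its propagator by the divided power $\ell(\bar y/y)^k/k!$.

The graph $\Gamma(k_1,\dots,k_r)$ consists of a path $y_1\to\dots\to y_r\to B$ and, for each $j$, a fan of length $k_j$ from $y_j$ to $A$.
Once the fans are integrated out, each node of the path performs one integration in the variable $q=\bar y/y$.
For $k_1\geq1$ this gives
\[
c_{\Gamma(k_1,\dots,k_r)}=\int_{0<t_1<\dots<t_r<1}\ \prod_{j=1}^r\frac{\ell(t_j)^{k_j}}{k_j!}\,\frac{\dd t_j}{2\pi i\,t_j}.
\]
Up to sign, every normalized MZV is an integral of the same shape, with $\ell(t_j)-\ell(t_{j-1})$ in place of $\ell(t_j)$.
Divided powers of differences expand with integer coefficients, and the theorem follows.

\begin{ex}
The expression for $\zeta(1,2,2)$ in \cite[Section 1.1]{Rit} has a denominator $2$.
Here we find $-\zeta(1,2,2)/(2\pi i)^5=c_{\Gamma(2,1)}-3c_{\Gamma(3,0)}$, where
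\[
\Gamma(2,1)=
\begin{tikzpicture}[>=stealth,baseline=(current bounding box.center),inner sep=1.5pt,scale=0.9]
\node (A) at (0,0) {$A$}; \node (B) at (2,0) {$B$};
\node (y1) at (0,3) {$y_1$}; \node (y2) at (2,3) {$y_2$};
\node (a) at (0,2) {$\bullet$}; \node (b) at (0,1) {$\bullet$}; \node (c) at (1,1.5) {$\bullet$};
\draw[->] (y1)--(y2); \draw[->] (y2)--(B);
\draw[->] (y1)--(a); \draw[->] (a)--(b); \draw[->] (b)--(A);
\draw[->] (a) to[bend left=30] (y1); \draw[->] (b) to[bend left=55] (y1);
\draw[->] (y2)--(c); \draw[->] (c)--(A); \draw[->] (c) to[bend left=25] (y2);
\end{tikzpicture}
\qquad\qquad
\Gamma(3,0)=
\begin{tikzpicture}[>=stealth,baseline=(current bounding box.center),inner sep=1.5pt,scale=0.9]
\node (A) at (0,0) {$A$}; \node (B) at (2,0) {$B$};
\node (y1) at (0,3) {$y_1$}; \node (y2) at (2,3) {$y_2$};
\node (a) at (0,2.2) {$\bullet$}; \node (b) at (0,1.5) {$\bullet$}; \node (c) at (0,0.8) {$\bullet$};
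\draw[->] (y1)--(y2); \draw[->] (y2)--(B); \draw[->] (y2)--(A);
\draw[->] (y1)--(a); \draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (c)--(A);
\draw[->] (a) to[bend left=30] (y1); \draw[->] (b) to[bend left=50] (y1);
\draw[->] (c) to[bend left=70] (y1);
\end{tikzpicture}
\]
\end{ex}

The proof in \cite{Rit} develops a class of single-valued polylogarithms in several variables and a residue theorem for them.
It then uses Lyndon words in the shuffle algebra and, for the statement over $\ZZ$, the von Staudt--Clausen theorem.
None of these is needed here.
We quote three results, all of which that proof also uses: the convergence of $c_\Gamma$, the upper bound $c_\Gamma\in\mzvt^n$, and the iterated integral formula for MZVs.

Several ideas come from earlier work.
The plan of integrating an explicit family of graphs node by node is Ritland's, as is the use of an extra wedge to reach $\frac12\mzvs^{n-1}$.
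Lemma~\ref{lem:wedge} plays the role of the wedge integral in \cite[Section 3.3]{Rit}.
The inductive step of Lemma~\ref{lem:fan} corresponds to the first of the two integrations in the ladder calculation of \cite[Section 3.4]{Rit}.
What is new is to stop after that first integration, keep the result as a one-form in both endpoints, and iterate; this produces the divided powers.
When all $k_j$ vanish, our construction gives the Bernoulli graphs studied by Kathotia \cite{Kat}, and the principle that each of their nodes takes a primitive in the angle appears in Torossian's computation \cite[Appendix B]{FW}.
Centring the disk at a node and passing to polar coordinates is a device used by Felder--Willwacher \cite{FW} and Merkulov \cite{Mer}.
Finally, collapsing runs of equal letters in an MZV integral into powers of logarithms is standard; see for instance \cite{Ohno}.

\section{Logarithms and Kontsevich weights}

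This section fixes notation and states the results we quote.

\subsection{Differential forms and logarithms}

For $a\in\{0,1\}$ let $\omega_a(q)=\frac{1}{2\pi i}\frac{\dd q}{q-a}$.
A binary string $a_1\cdots a_n$ with $a_1=0$ and $a_n=1$ determines an absolutely convergent integral
\[
L(a_1\cdots a_n)=\int_{1>\tau_1>\dots>\tau_n>0}\omega_{a_1}(\tau_1)\cdots\omega_{a_n}(\tau_n).
\]
(Integrals over simplices are ordinary Lebesgue integrals.)
The formula of Kontsevich and Le--Murakami \cite{Zag,LM} states that
\begin{equation}\label{eq:mzv}
L(0^{n_d-1}1\cdots0^{n_1-1}1)=(-1)^d\,\frac{\zeta(n_1,\dots,n_d)}{(2\pi i)^{n_1+\dots+n_d}} .
\end{equation}
Hence, for $n\geq2$, the values of $L$ on strings of length $n$ span $\mzvs^n$ over $\ZZ$.

On the slit plane $\Omega=\CC\setminus[1,\infty)$, use the principal logarithm to define
\[
\ell(q)=\frac{\log(1-q)}{2\pi i},\qquad\qquad \ell_k=\frac{\ell^k}{k!}\quad(k\geq0).
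\]
Thus $\ell_0=1$, while for $k\geq1$ we have $\dd\ell_k=\ell_{k-1}\,\omega_1$ and $\ell_k(0)=0$.

\begin{define}
A holomorphic function $f$ on $\Omega$ is \emph{tame} if there are $C,N\geq0$ such that $|f(q)|\leq C(1+|\ell(q)|)^N$ for all $q\in\Omega$ with $|q|\leq1$.
\end{define}

Each $\ell_k$ is tame, and so is any product of tame functions.

\begin{lem}\label{lem:tame}
Let $f$ be tame with $f(0)=0$.
Then the primitive $Pf(q)=\int_0^q f\omega_0$ extends continuously to the closed unit disk.
In particular, $Pf$ is again a tame function vanishing at $0$.
\end{lem}
\begin{proof}
We have $Pf(q)=\frac{1}{2\pi i}\int_0^1 \tau^{-1}f(\tau q)\,\dd\tau$.
The function $f(q)/q$ is tame, and the power series of the logarithm gives $|\ell(\tau q)|\leq|\ell(\tau)|$ for $|q|\leq1$.
So the integrand is bounded by an integrable function $C(1+|\ell(\tau)|)^N$ independent of $q$, and dominated convergence applies.
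\end{proof}

\subsection{Kontsevich weights and partial integration}

A \emph{Kontsevich graph of weight $n$} has two \emph{external} nodes $A,B$, which emit no edges, and $n$ \emph{internal} nodes, each of which emits edges to exactly two other nodes.
Its $2n$ edges are ordered.
These are the graphs at order $\hbar^n$ in the star product.

Place $A$ at $0$ and $B$ at $1$, and let the internal nodes range over distinct points of the upper half plane $\HH$.
We use the same letter for a node and its position.
The \emph{logarithmic propagator}, the form of a graph and its coefficient are
\[
\alpha_{x\to y}=\frac{1}{2\pi i}\,\dd\log\frac{x-y}{\bar x-y},\qquad
\alpha_\Gamma=\bigwedge_{\text{edges }x\to y}\alpha_{x\to y},\qquad
c_\Gamma=\int_{\HH^n}\alpha_\Gamma ,
\]
where $\HH^n$ has its complex orientation.
Other conventions for the orientation or the order of the edges change only signs, and so do not affect any span.
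The graph of weight $0$ has coefficient $1$.

\begin{theorem}\label{thm:quoted}
Let $\Gamma$ be a Kontsevich graph of weight $n$.
\begin{enumerate}
\item[\textup{(a)}] The integral $c_\Gamma$ converges absolutely \textup{\cite{ARTW}}.
\item[\textup{(b)}] Its value lies in $\mzvt^n$ \textup{\cite[Corollary 1.3]{BPP}}.
\end{enumerate}
\end{theorem}

We write $\int_x$ for integration along the fibre of the map that forgets an internal node $x$.
It keeps the terms containing $\dd x\wedge\dd\bar x$ and returns a form in the other nodes.
It can be computed in any positively oriented coordinates on the fibre, even ones that depend on the other nodes.
Because the fibre has even dimension, factors not involving $x$ can be pulled out on either side with no sign.
By Theorem~\ref{thm:quoted}(a) and Fubini's theorem, we may compute $c_\Gamma$ by applying $\int_x$ to one node at a time, in any order.

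\section{Two subgraphs and their integrals}

\subsection{Integration of a wedge}

A node with edges to $A$ and to $y$ acts on functions of $\bar x/x$ as the operator $P$.

\begin{lem}\label{lem:wedge}
Let $f$ be tame with $f(0)=0$, and let $y\in\HH$ or $y=B$. Then
\[
\int_x f(\bar x/x)\,\alpha_{x\to A}\wedge\alpha_{x\to y}=Pf(\bar y/y).
\]
\end{lem}
\begin{proof}
The integrand is a two-form, so we may hold $y$ fixed.
Write $x=\rho e^{i\pi s}$ and $y=|y|e^{i\pi s_0}$, with $0<s<1$ and $0\leq s_0<1$.
Then $\bar x/x=e^{-2\pi is}$ and $\alpha_{x\to A}=\dd s$, so
\[
\alpha_{x\to A}\wedge\alpha_{x\to y}=-\alpha_{x\to y}\wedge\dd s=\frac{y\sin\pi s}{\pi(x-y)(\bar x-y)}\,\dd\rho\wedge\dd s .
\]
The last coefficient is $O(|x-y|^{-1})$ near $y$, is $O(\rho^{-2})$ at infinity, and is bounded elsewhere.
As $f(e^{-2\pi is})$ grows at most like a power of $|\log\sin\pi s|$, the integral converges absolutely.

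Fix $s\neq s_0$ and integrate $\alpha_{x\to y}$ along the ray $0<\rho<\infty$.
The ratio
\[
\frac{x-y}{\bar x-y}=\frac{1-x/y}{1-\bar x/y}
\]
has modulus tending to $1$ at both ends of the ray, so only the change in its argument contributes.
For $0<\phi<2\pi$, the argument of $1-\sigma e^{i\phi}$ changes by $\phi-\pi$ as $\sigma$ runs from $0$ to $\infty$.
In the numerator $\phi=\pi(s-s_0)+2\pi\mathbf{1}_{s<s_0}$, and in the denominator $\phi=2\pi-\pi(s+s_0)$.
Subtracting and dividing by $2\pi$, we find that the integral along the ray is $s-\mathbf{1}_{s>s_0}$.
Therefore, for every tame $f$,
\begin{equation}\label{eq:kernel}
\int_x f(\bar x/x)\,\alpha_{x\to A}\wedge\alpha_{x\to y}=\int_0^1 f(e^{-2\pi is})\,(\mathbf{1}_{s>s_0}-s)\,\dd s .
\end{equation}

Now use $f(0)=0$ and put $g(s)=Pf(e^{-2\pi is})$.
By Lemma~\ref{lem:tame}, $g$ is continuous on $[0,1]$, and the mean value property gives $\int_0^1g(s)\,\dd s=Pf(0)=0$.
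On $(0,1)$ we have $g'(s)=-f(e^{-2\pi is})$.
Integrating by parts, the right side of \eqref{eq:kernel} is
\[
\int_0^1 s\,g'(s)\,\dd s-\int_{s_0}^1g'(s)\,\dd s=g(1)-\bigl(g(1)-g(s_0)\bigr)=Pf(\bar y/y).\qedhere
\]
\end{proof}

\begin{ex}\label{ex:half}
Taking $f=1$ and $y=B$ in \eqref{eq:kernel} gives $\int_x\alpha_{x\to A}\wedge\alpha_{x\to B}=\int_0^1(1-s)\,\dd s=\frac12$.
\end{ex}

\subsection{Integration of a fan}

\begin{define}
The \emph{fan of length $k\geq0$} from $y$ to $u$ consists of a path $y\to x_1\to\dots\to x_k\to u$ through $k$ new nodes, together with the edges $x_j\to y$ for $1\leq j\leq k$.
We order its edges so that the product $\varphi_k(y,u)$ of their propagators satisfies
\[
\varphi_0(y,u)=\alpha_{y\to u},\qquad\qquad
\varphi_k(y,u)=\alpha_{x_k\to y}\wedge\varphi_{k-1}(y,x_k)\wedge\alpha_{x_k\to u}.
\]
\end{define}

\begin{lem}\label{lem:fan}
Let $y$ be an internal node, and let $u$ be either another internal node or $A$.
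Then, as one-forms in $y$ and $u$,
\[
\int_{x_k}\cdots\int_{x_1}\varphi_k(y,u)=\ell_k\!\left(\frac{\bar u-\bar y}{\bar u-y}\right)\alpha_{y\to u}.
\]
In particular, for $u=A$ the result is $\ell_k(\bar y/y)\,\alpha_{y\to A}$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being the definition.
Let $k\geq1$, write $x=x_k$, and map $\HH$ to the unit disk with $y$ at the centre:
\[
z=\frac{x-y}{x-\bar y},\qquad\qquad w=\frac{u-y}{u-\bar y}.
\]
Then $|z|<1$, while $|w|\leq1$ and $w\neq0,1$.
We take $z$ as the fibre coordinate; note that $w$ depends only on $y$ and $u$.
By definition $\alpha_{y\to x}=\omega_0(z)$ and $\alpha_{y\to u}=\omega_0(w)$.
After applying the inductive hypothesis to $\varphi_{k-1}(y,x)$, it remains to prove that
\begin{equation}\label{eq:step}
\int_x\ell_{k-1}(\bar z)\,\alpha_{x\to y}\wedge\omega_0(z)\wedge\alpha_{x\to u}=\ell_k(\bar w)\,\omega_0(w).
\end{equation}

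Substituting $x=\bar y+\frac{y-\bar y}{1-z}$ and $u=\bar y+\frac{y-\bar y}{1-w}$ gives
\[
\frac{x-y}{\bar x-y}=-z\cdot\frac{1-\bar z}{1-z},\qquad\qquad
\frac{x-u}{\bar x-u}=\frac{w-z}{1-\bar zw}\cdot\frac{1-\bar z}{1-z}.
\]
By the first identity, $\alpha_{x\to y}\wedge\omega_0(z)=\omega_1(\bar z)\wedge\omega_0(z)$.
This product already contains $\dd\bar z$ and $\dd z$, so only the $\dd w$ term of $\alpha_{x\to u}$ survives in \eqref{eq:step}.
By the second identity that term is $K\omega_0(w)$, where
\[
K=\frac{w}{w-z}+\frac{\bar zw}{1-\bar zw}.
\]
Since $\ell_{k-1}\omega_1=\dd\ell_k$, the integrand of \eqref{eq:step} in polar coordinates $z=\rho e^{i\theta}$ is
\[
\ell_k'(\bar z)\,K\,\frac{\dd\bar z\wedge\dd z}{2\pi i\,z}\wedge\omega_0(w)
=\bar z\,\ell_k'(\bar z)\,K\,\frac{2\,\dd\rho}{\rho}\wedge\frac{\dd\theta}{2\pi}\wedge\omega_0(w).
\]
It is absolutely integrable over the disk: its singularities lie at the three distinct points $0,w,1$, and each is at worst an inverse distance times a power of a logarithm.

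Fix $\rho\in(0,1)$ with $\rho\neq|w|$, and average over $\theta$.
The function $\bar z\,\ell_k'(\bar z)$ is a power series $\sum_{m\geq1}b_m\bar z^m$, so only the Fourier modes $e^{im\theta}$ of $K$ with $m\geq1$ contribute.
Expanding in geometric series, these modes sum to $\sum_{m\geq1}(z/w)^m$ if $\rho<|w|$, and there are none if $\rho>|w|$.
The average of $\bar z\,\ell_k'(\bar z)K$ is thus
\[
\sum_{m\geq1}b_m\Bigl(\frac{\rho^2}{w}\Bigr)^m=\frac{\rho^2}{w}\,\ell_k'\Bigl(\frac{\rho^2}{w}\Bigr)
\]
in the first case, and zero in the second.
The radial integral is now
\[
\int_0^{|w|}\ell_k'\Bigl(\frac{\rho^2}{w}\Bigr)\frac{2\rho\,\dd\rho}{w}=\ell_k\Bigl(\frac{|w|^2}{w}\Bigr)-\ell_k(0)=\ell_k(\bar w),
\]
which proves \eqref{eq:step}.
\end{proof}

\section{Construction and integration of the graphs}

\begin{define}
Let $\bk=(k_1,\dots,k_r)$ be a nonempty sequence of nonnegative integers with $k_1\geq1$.
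The graph $\Gamma(\bk)$ is formed from a path $y_1\to\dots\to y_r\to y_{r+1}=B$ by attaching, for $1\leq j\leq r$, a fan of length $k_j$ from $y_j$ to $A$.
Different fans use different new nodes, and the edges are ordered so that
\[
\alpha_{\Gamma(\bk)}=\bigwedge_{j=1}^r\bigl(\varphi_{k_j}(y_j,A)\wedge\alpha_{y_j\to y_{j+1}}\bigr).
\]
\end{define}

Every node except $A$ and $B$ emits edges to exactly two other nodes, so $\Gamma(\bk)$ is a Kontsevich graph of weight $r+k_1+\dots+k_r$.

\begin{prop}\label{prop:graphs}
The coefficient of $\Gamma(\bk)$ is
\[
c_{\Gamma(\bk)}=\int_{0<t_1<\dots<t_r<1}\ \prod_{j=1}^r\ell_{k_j}(t_j)\,\omega_0(t_j).
\]
\end{prop}
\begin{proof}
Integrating out the fans by Lemma~\ref{lem:fan} leaves
\[
c_{\Gamma(\bk)}=\int_{y_r}\cdots\int_{y_1}\ \bigwedge_{j=1}^r\ell_{k_j}(\bar y_j/y_j)\,\alpha_{y_j\to A}\wedge\alpha_{y_j\to y_{j+1}} .
\]
Define $F_0=1$ and $F_j=P(\ell_{k_j}F_{j-1})$.
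Each product $\ell_{k_j}F_{j-1}$ is tame and vanishes at $0$: for $j=1$ because $k_1\geq1$, and for $j>1$ by Lemma~\ref{lem:tame} and induction.
We may therefore apply Lemma~\ref{lem:wedge} to $y_1,\dots,y_r$ in turn.
After $j$ steps, the first $j$ factors have been replaced by the function $F_j(\bar y_{j+1}/y_{j+1})$.
Since $y_{r+1}=1$, we obtain $c_{\Gamma(\bk)}=F_r(1)$, and unwinding the definition of $F_r$ gives the stated integral.
That integral converges absolutely, because its integrand is a constant multiple of a positive function.
\end{proof}

\begin{ex}
The graph $\Gamma(1)$ is the one-rung ladder of \cite{Rit}.
Its coefficient is $\int_0^1\ell\,\omega_0=-\zeta(2)/(2\pi i)^2=\frac1{24}$, in agreement with the value found there.
\end{ex}

\section{Generating MZVs}

Cutting just before each $0$, we can write any binary string that begins with $0$ and ends with $1$ as $01^{m_r}\cdots01^{m_1}$, where $m_1\geq1$ and $m_2,\dots,m_r\geq0$.

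\begin{prop}\label{prop:formula}
For such a string, of length $n=r+m_1+\dots+m_r$, we have
\[
L(01^{m_r}\cdots01^{m_1})=\sum_{p_2=0}^{m_2}\cdots\sum_{p_r=0}^{m_r}(-1)^{p_2+\dots+p_r}
\binom{k_1}{p_2}\cdots\binom{k_{r-1}}{p_r}\,c_{\Gamma(k_1,\dots,k_r)},
\]
where $k_j=m_j-p_j+p_{j+1}$ and $p_1=p_{r+1}=0$.
Every graph in the sum has weight $n$.
\end{prop}
\begin{proof}
In the integral defining $L$, let $t_1<\dots<t_r$ be the variables belonging to the letters $0$, and put $t_0=0$.
The variables belonging to the block $1^{m_j}$ lie in order between $t_{j-1}$ and $t_j$.
Since $\omega_1=\dd\ell$, they integrate to
\[
\frac{\bigl(\ell(t_j)-\ell(t_{j-1})\bigr)^{m_j}}{m_j!}=\sum_{p_j=0}^{m_j}(-1)^{p_j}\,\ell_{p_j}(t_{j-1})\,\ell_{m_j-p_j}(t_j).
\]
For $j=1$ only the term $p_1=0$ remains, because $\ell(0)=0$.
Multiply these $r$ sums together.
In each term of the product, the factors depending on $t_j$ are
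\[
\ell_{m_j-p_j}(t_j)\,\ell_{p_{j+1}}(t_j)=\binom{k_j}{p_{j+1}}\,\ell_{k_j}(t_j).
\]
Here $k_1\geq m_1\geq1$ and $\sum_jk_j=\sum_jm_j$, so $\Gamma(k_1,\dots,k_r)$ is defined and has weight $n$.
Now integrate against $\prod_j\omega_0(t_j)$ and apply Proposition~\ref{prop:graphs} to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C^n$ be the $\ZZ$-span of the coefficients of the Kontsevich graphs of weight $n$.
For $n\geq2$, Proposition~\ref{prop:formula} and \eqref{eq:mzv} show that $\mzvs^n\subseteq C^n$.
This inclusion also holds for $n=0$ and $n=1$, since $C^0=\ZZ$ and $\mzvs^1=0$.

Adding to a graph one new node, with edges to $A$ and $B$, raises its weight by one and halves its coefficient, by Example~\ref{ex:half}.
Hence $\frac12\mzvs^{n-1}\subseteq\frac12C^{n-1}\subseteq C^n$ for $n\geq1$.
It follows that $\mzvt^n\subseteq C^n$ for all $n\geq0$.
The opposite inclusion is Theorem~\ref{thm:quoted}(b).
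\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ritland}]
Tensor the equality $C^n=\mzvt^n$ with $\QQ$ for the first statement, and sum it over all $n$ for the second.
\end{proof}

\end{document}
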